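\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ws}{W^{s,\mathrm{loc}}_\Lambda}
\newcommand{\Wu}{W^{u,\mathrm{loc}}_\Lambda}

\begin{document}
\title[Scattering maps without bunching]{Normally hyperbolic invariant manifolds and scattering maps of conformally symplectic systems without bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a normally hyperbolic invariant manifold of a conformally symplectic diffeomorphism. Gidea, de la Llave and M-Seara proved that its scattering maps are symplectic, assuming that the strong (un)stable foliations are differentiable and that the rates satisfy two inequalities involving the conformal factor.

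We remove the differentiability assumption. The scattering maps are then symplectic homeomorphisms, that is, uniform limits of symplectic embeddings on compact sets. They are exact if the symplectic form is exact. If the form is bounded and uniformly non-degenerate, we also remove the inequalities: they hold precisely when the stable and unstable bundles have the same dimension, which is also precisely when $\Lambda$ is symplectic.

Two examples show that this is sharp. An analytic map can have a nowhere differentiable scattering map. If the form is only bounded, a symplectic $\Lambda$ can have a smooth scattering map that is not symplectic.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
A diffeomorphism $f$ of a symplectic manifold $(M,\omega)$ is conformally symplectic if $f^*\omega=\eta\,\omega$ for a constant $\eta>0$. Given a normally hyperbolic invariant manifold (NHIM) $\Lambda$ and a family of orbits homoclinic to it, the scattering map $S$ sends the point of $\Lambda$ that such an orbit follows in the past to the point that it follows in the future.

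The map $S$ was shown to be symplectic in \cite{DLS} for $\eta=1$, and in \cite[Theorem 3.3]{GLS} for every $\eta$. Besides normal hyperbolicity and boundedness of $\omega$, the latter theorem has two hypotheses. One is the pair of inequalities \eqref{S} below. The other, called (H4) in \cite{GLS}, is that the strong stable and unstable foliations are $C^1$.

Normal hyperbolicity does not imply (H4). One obtains it from a bunching condition on the rates \cite{HPS,PSW,Sag}, and work that uses scattering maps assumes such a spectral gap; see, e.g., \cite{CFG,Par}. Without it $S$ is still a homeomorphism, but $S^*\omega$ has no meaning. The aim of this paper is to show that $S$ is symplectic nevertheless, in the sense of $C^0$ symplectic topology, on the whole range of normal hyperbolicity.

\subsection{Summary of the results}

\subsubsection{NHIMs}
Let $d_s,d_u$ be the dimensions of the stable and unstable bundles.
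\begin{itemize}
\item If $d_s=d_u$, then $\Lambda$ is symplectic. No condition on the rates is needed.
\item If $\omega$ is uniformly non-degenerate, then the equality $d_s=d_u$, symplecticity of $\Lambda$, the inequalities \eqref{S} and the pairing rules \eqref{P} are all equivalent.
\end{itemize}
See Theorem~\ref{thm:1}. For $\eta=1$, statements of this kind are known for partially hyperbolic maps of compact manifolds \cite{BV,XZ}. See also a result of Marco recorded in \cite[Proposition A]{Sab}.

\subsubsection{Scattering maps}
The main result is Theorem~\ref{thm:2}. Together with Theorem~\ref{thm:1} it gives the following.

\medskip
\emph{If $\omega$ is bounded and uniformly non-degenerate, every scattering map of a NHIM with $d_s=d_u$ is a symplectic homeomorphism.}
\medskip

For a form that is only bounded, the same holds under \eqref{S}. The map $f$ need only be $C^1$, and the approximation is global on compact subsets of the domain of $S$. If $\omega$ is exact, the approximating maps are exact and their primitive functions converge.

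The proof rests on Theorem~\ref{thm:hol}, which involves no dynamics. It says that the characteristic holonomy of a $C^1$ coisotropic manifold is symplectic when the characteristic distribution is uniquely integrable. We join two transversals by a $C^1$ family of transversals and smooth the inclusion of this family into $M$. Moser's method \cite{Mo} then produces symplectic maps, and unique integrability makes them converge. The last step is related to the continuous Hamiltonian flows of \cite{OM}.

\subsubsection{Sharpness}
\begin{itemize}
\item In Example~\ref{ex:1}, $f$ is analytic and $S$ is nowhere differentiable as soon as bunching fails. So the conclusion cannot be stated in terms of $DS$.
\item In Example~\ref{ex:2}, $\omega$ is bounded, $\Lambda$ is symplectic and one inequality in \eqref{S} is an equality. The map $S$ is smooth and not symplectic.
\end{itemize}
The second example also shows that the implications from symplecticity of $\Lambda$ to \eqref{P} and to \eqref{S}, stated in \cite[Theorem 3.1(B), Corollary 3.2]{GLS}, need a uniformity hypothesis.

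\subsection{Organization of the paper}
Section~\ref{sec:prelim} contains the definitions, Section~\ref{sec:main} the statements, and Section~\ref{sec:ex} the examples. Section~\ref{sec:van} recalls the vanishing lemma of \cite{GLS}. Theorems~\ref{thm:1}, \ref{thm:hol} and \ref{thm:2} are proved in Sections~\ref{sec:pf1}, \ref{sec:pfhol} and \ref{sec:pf2}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $M$ is a smooth Riemannian manifold, $\omega$ is a smooth symplectic form, and $f$ is a $C^1$ diffeomorphism with $f^*\omega=\eta\omega$. Action forms $\alpha$, with $d\alpha=\omega$, are smooth. We write $\omega_N$ for the restriction of $\omega$ to a submanifold $N$, and $E^\omega$ for the symplectic orthogonal of a subspace $E$. The notation $U\Subset N$ means that $U$ is open and relatively compact in $N$. A $2$-form on a normed bundle is \emph{uniformly non-degenerate} if $\sup_{|v'|=1}|\omega(v,v')|\ge c|v|$ for some $c>0$ and all $v$.

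\subsection{Normally hyperbolic invariant manifolds}
Let $\Lambda=f(\Lambda)$ be a connected $C^1$ submanifold without boundary, possibly non-compact, on which $Df^{\pm1}$ are bounded. It is a NHIM if there is a continuous invariant splitting $T_\Lambda M=T\Lambda\oplus E^s\oplus E^u$, with positive dimensions $d_c,d_s,d_u$, such that for $n\ge0$
\[
\|Df^n|_{E^s}\|\le C\lambda_+^n,\qquad \|Df^{-n}|_{E^u}\|\le C\lambda_-^n,\qquad \|Df^{\pm n}|_{T\Lambda}\|\le C\mu_\pm^n,
\]
where
\begin{equation}\label{R}\tag{\textbf{R}}
\lambda_\pm<1,\qquad \lambda_+\mu_-<1,\qquad \lambda_-\mu_+<1 .
\end{equation}
The infima of the possible rates are the \emph{optimal rates} $\lambda_\pm^*,\mu_\pm^*$. From now on, $\lambda_\pm,\mu_\pm$ denote numbers slightly larger than the optimal rates. Since $\mu_+\mu_-\ge1$, we have $\lambda_+<\mu_+$ and $\lambda_-<\mu_-$.

Put $E^{cs}=T\Lambda\oplus E^s$. The projections of the splitting are uniformly bounded. Indeed, for a large fixed $n$, the bounded map $Df^n$ sends unit vectors of $E^s$ and of $T\Lambda$ to vectors whose lengths differ by a definite amount. Hence such unit vectors cannot be close. The same argument then applies to $E^{cs}$ and $E^u$.

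The two conditions on the rates introduced in \cite{GLS} are
\begin{gather}
\lambda_+^*\mu_+^*\eta^{-1}<1,\qquad \lambda_-^*\mu_-^*\eta<1,\label{S}\tag{\textbf{S}}\\
\lambda_+^*=\eta\lambda_-^*,\qquad \mu_+^*=\eta\mu_-^*.\label{P}\tag{\textbf{P}}
\end{gather}

\subsection{Stable and unstable manifolds}
We use the following properties of the local stable manifold, and their counterparts for $\Wu$, $K^u$ and $\Omega_-$ obtained by replacing $f$ with $f^{-1}$.
\begin{itemize}
\item[\textbf{(W1)}] $\Ws\supset\Lambda$ is a $C^1$ submanifold of dimension $d_c+d_s$, and $f$ maps it into itself. There is a homeomorphism $\Phi:E^s\to\Ws$ with $\Phi(x,0)=x$. Each $\Phi(x,\cdot)$ is a $C^1$ embedding tangent to $E^s_x$ at $0$, and $\partial_v\Phi(x,v)$ is continuous.
\end{itemize}
The images of the fibres are the \emph{leaves}, and $K^s$ denotes their tangent distribution. The \emph{wave map} is $\Omega_+(\Phi(x,v))=x$.
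\begin{itemize}
\item[\textbf{(W2)}] For $y\in\Ws$ and $n\ge0$,
\[
\|Df^n|_{T_y\Ws}\|\le C\mu_+^n,\qquad \|Df^n|_{K^s_y}\|\le C\lambda_+^n .
\]
Two points $y,y'\in\Ws$ lie on the same leaf if and only if $d(f^ny,f^ny')=O(\lambda_+^n)$.
\end{itemize}
These are the standard conclusions of the stable manifold theorem, and they require no bunching. They hold for every compact NHIM of a $C^1$ map \cite[Theorem 4.1]{HPS}. For non-compact $\Lambda$ they hold under the uniformity assumptions of \cite{GLS}; see Theorem A.1 and Lemma B.3 there.

\subsection{The scattering map}
The leaves and the wave maps extend by iteration to $W^s=f^{-n_0}(\Ws)$ and $W^u=f^{n_0}(\Wu)$, for any $n_0\ge0$. A \emph{homoclinic channel} is a $C^1$ submanifold $\Gamma\subset W^s\cap W^u$, for some $n_0$, such that
\[
T_y\Gamma\oplus K^s_y=T_yW^s,\qquad T_y\Gamma\oplus K^u_y=T_yW^u\qquad(y\in\Gamma),
\]
and such that the restrictions $\Omega_\pm^\Gamma$ of the wave maps are injective. By invariance of domain, $\Omega_\pm^\Gamma$ are homeomorphisms onto open sets $H_\pm\subset\Lambda$. The \emph{scattering map} is
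\[
S=\Omega_+^\Gamma\circ(\Omega_-^\Gamma)^{-1}:H_-\to H_+ .
\]

\subsection{Symplectic homeomorphisms}
On a $C^1$ submanifold $N$ the form $\omega_N$ is only continuous, so the usual definition has to be adapted. A \emph{smoothing} of $N$ is a smooth structure on $N$, compatible with its $C^1$ structure, together with smooth maps $a_k:N\to M$ that converge to the inclusion in $C^1$ on compact sets. Smoothings exist by Whitney's theorem \cite[Chapter 2]{Hi}.

\begin{defn}\label{def:sh}
Let $h:N\to N'$ be a homeomorphism between symplectic $C^1$ submanifolds of $M$. We call $h$ \emph{symplectic} if the following holds for all smoothings $(a_k)$ of $N$ and $(a'_k)$ of $N'$, and all $U\Subset N$. For large $k$ there are smooth embeddings $h_k:U\to N'$ such that
\[
h_k\to h\ \text{uniformly},\qquad (a_k'\circ h_k)^*\omega=a_k^*\omega .
\]
If $\omega=d\alpha$, we call $h$ \emph{exact with primitive} $P\in C^0(N)$ if the $h_k$ can be chosen so that, in addition,
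\[
(a'_k\circ h_k)^*\alpha-a_k^*\alpha=dP_k,\qquad P_k\to P\ \text{uniformly on }U.
\]
\end{defn}

If $N$ and $N'$ are smooth, we may take $a_k$ and $a'_k$ to be the inclusions. Then $h$ is symplectic in the usual $C^0$ sense \cite{HLS}. Our exactness is modelled on the strong exactness of \cite{CT}.

Composing approximations shows that if $h$ and $h'$ are symplectic, so is $h'\circ h$. If they have primitives $P$ and $P'$, then $h'\circ h$ has primitive $P+P'\circ h$.

\section{Main results on NHIMs and scattering maps}\label{sec:main}

\subsection{Standing assumptions}
We assume that $\Lambda$ is a NHIM satisfying \textbf{(W1)} and \textbf{(W2)}, and that $\|\omega\|$ is bounded on $\Ws\cup\Wu$.

\subsection{Symplectic properties of NHIMs}

\begin{thm}\label{thm:1}
Under the standing assumptions:
\begin{description}
\item[(A) Symplecticity] If $d_s=d_u$, then $\Lambda$ is symplectic.
\item[(B) Rates] If $\omega_\Lambda$ is uniformly non-degenerate, then \eqref{S} holds. If \eqref{S} holds, then $d_s=d_u$.
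\item[(C) Pairing rules] If $\omega$ is uniformly non-degenerate on $T_\Lambda M$, the following are equivalent:
\begin{enumerate}
\item[(i)] $d_s=d_u$;
\item[(ii)] $\omega_\Lambda$ is non-degenerate at some point;
\item[(iii)] $\omega_\Lambda$ is uniformly non-degenerate;
\item[(iv)] \eqref{P} holds;
\item[(v)] \eqref{S} holds.
\end{enumerate}
\end{description}
\end{thm}

\subsection{Symplectic properties of scattering maps}

\begin{thm}\label{thm:2}
Under the standing assumptions, suppose that \eqref{S} holds, and let $\Gamma$ be a homoclinic channel.
\begin{description}
\item[(A) Symplecticity] The manifolds $\Lambda$ and $\Gamma$ are symplectic. The maps $\Omega^\Gamma_\pm$ and $S$, and their inverses, are symplectic homeomorphisms.
\item[(B) Exactness] Suppose $\omega=d\alpha$. For $y\in\Gamma$, let $P^\pm(y)$ be the integral of $\alpha$ from $y$ to $\Omega_\pm(y)$ along any $C^1$ path in the corresponding leaf. Then $S$ is exact with primitive
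\[
P^S=(P^+-P^-)\circ(\Omega_-^\Gamma)^{-1}.
\]
\item[(C) Approximation preserving $\omega_\Lambda$] Suppose $\Lambda$ is locally $C^{1,\beta}$ for some $\beta>0$. Let $U\Subset H_-$, and let $\Lambda'\Subset\Lambda$ contain $\bar U\cup S(\bar U)$. Then $\Lambda'$ has a compatible smooth structure in which $\omega_\Lambda$ is smooth and $S|_U$ is a uniform limit of smooth embeddings $\tilde S_k:U\to\Lambda'$ with
\[
\tilde S_k^*\omega_\Lambda=\omega_\Lambda .
\]
If $\omega=d\alpha$, then also $\tilde S_k^*\alpha_\Lambda-\alpha_\Lambda=d\tilde P_k$, with $\tilde P_k\to P^S$ uniformly.
\end{description}
By Theorem~\ref{thm:1}, the hypothesis \eqref{S} is automatic if $d_s=d_u$ and $\omega$ is uniformly non-degenerate on $T_\Lambda M$. It is also automatic if $\omega_\Lambda$ is uniformly non-degenerate.
\end{thm}

The hypothesis of (C) is no restriction on the rates. For $C^2$ maps with uniform bounds, as in \cite{GLS}, the invariant bundles are H\"older continuous \cite{Pe}, and so $\Lambda$ is $C^{1,\beta}$.

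\begin{cor}\label{cor}
In the setting of Theorem~\ref{thm:2}, $S$ preserves the measure $|\omega_\Lambda^{d_c/2}|$. If $\Lambda$ is locally $C^{1,\beta}$, then $DS(x)$ is symplectic at every point $x$ where it exists.
\end{cor}

In particular, under (H4) we recover the identity $S^*\omega_\Lambda=\omega_\Lambda$ of \cite{GLS}. The function $P^S$ is the primitive found there.

\subsection{Holonomy of $C^1$ coisotropic manifolds}

\begin{thm}\label{thm:hol}
Let $W\subset M$ be a $C^1$ submanifold, and let $E$ be a vector bundle over a topological manifold $X$. Let $\Phi:E\to W$ be a homeomorphism that is a $C^1$ embedding on each fibre, with $\partial_v\Phi$ continuous. Put $\pi(\Phi(x,v))=x$, and let $K$ be the distribution tangent to the leaves $\pi^{-1}(x)$. Assume:
\begin{itemize}
\item[(a)] $K=\ker\omega_W$;
\item[(b)] $\pi$ is constant on every Lipschitz curve whose velocity lies in $K$ almost everywhere.
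\end{itemize}
Let $N_0,N_1\subset W$ be $C^1$ submanifolds with tangent spaces complementary to $K$. Suppose that $\pi$ is injective on each of them and that $\pi(N_0)=\pi(N_1)$. Then $N_0$ and $N_1$ are symplectic, and the holonomy
\[
h=(\pi|_{N_1})^{-1}\circ\pi|_{N_0}
\]
is a symplectic homeomorphism. If $\omega=d\alpha$, then $h$ is exact with primitive $P(y)=\int_y^{h(y)}\alpha$, the integral being taken along the leaf.
\end{thm}

\section{Examples}\label{sec:ex}

Let $L\in SL(2,\Z)$ be symmetric, with eigenvalues $0<\lambda<1<\lambda^{-1}$, acting on $\T^2$. We use orthonormal local coordinates $z=(s,u)$ with $L(s,u)=(\lambda s,\lambda^{-1}u)$. Fix a point $z_0\ne0$ homoclinic to $0$, with lifts $(s_0,0)$ and $(0,u_0)$.

\subsection{A nowhere differentiable scattering map}

\begin{ex}\label{ex:1}
Let $0<\eta\le1$. Choose $L$ and $\mu>1$ so that $\lambda\mu<\eta$. On $M=T^*(\R\times\T^2)$ take the flat metric, coordinates $(\theta,z,I,\zeta)$ and the action form $\alpha=I\,d\theta+\zeta\cdot dz$. Put $b(z)=\sin2\pi z_1$, where $z_1$ is the first standard coordinate of $\T^2$, and $V(\theta,z)=b(z)\cos\theta$. Define
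\[
f(\theta,z,I,\zeta)=\bigl(\mu\theta,\ Lz,\ \eta\mu^{-1}(I+\partial_\theta V),\ \eta L^{-1}(\zeta+\partial_zV)\bigr).
\]
This map is analytic with bounded derivatives, and $f^*\alpha=\eta(\alpha+dV)$. It has a NHIM satisfying the standing assumptions and \eqref{S}, with a scattering map that is nowhere differentiable whenever
\[
\lambda_+^*\mu_+^*\mu_-^*=\lambda\mu^2/\eta\ge1 .
\]
This is exactly the range in which the bunching condition fails. For every $\gamma'>0$, one can choose $\mu$ so that $S$ is not $\gamma'$-H\"older at any point.
\end{ex}

\begin{proof}
Set
\[
G^+(\theta,s)=\sum_{n\ge0}\eta^{-n}V(\mu^n\theta,\lambda^ns,0),\qquad
G^-(\theta,u)=\sum_{n\ge1}\eta^{n}V(\mu^{-n}\theta,0,\lambda^nu).
\]
The function $G^-$ is smooth. Since $b(0)=0$ and $\lambda\mu<\eta$, the series for $G^+$ can be differentiated once in $\theta$ and any number of times in $s$, with bounds uniform in $\theta$. Substitution shows that the $C^1$ immersed manifolds
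\[
\{u=0,\ \zeta_s=-\partial_sG^+\},\qquad \{s=0,\ \zeta_u=\partial_uG^-\}
\]
are invariant. Let $\Lambda$ be their intersection over $z=0$. It is a graph of bounded slope over $(\theta,I)$. We have $\omega_\Lambda=dI\wedge d\theta$ and $f|_\Lambda(\theta,I)=(\mu\theta,\eta I/\mu)$.

On the first manifold, $f$ multiplies $I+\partial_\theta G^+$ by $\eta/\mu$. If $\xi=\zeta_u-\partial_uG^-(\theta,0)$, then $f$ acts by
\[
(s,\xi)\mapsto(\lambda s,\ \eta\lambda\xi+O(s)).
\]
On the second manifold, $f$ multiplies $I-\partial_\theta G^-$ by $\eta/\mu$. If $\xi'=\zeta_s+\partial_sG^+(\theta,0)$, then $f^{-1}$ acts by
\[
(u,\xi')\mapsto(\lambda u,\ \eta^{-1}\lambda\xi'+O(u)).
\]
The derivatives of these restrictions are triangular with bounded entries. Hence $\Lambda$ is a NHIM with
\[
\lambda_+^*=\lambda,\qquad\lambda_-^*=\lambda/\eta,\qquad\mu_+^*=\mu,\qquad\mu_-^*=\mu/\eta,
\]
and \textbf{(W1)}, \textbf{(W2)} hold on suitable boxes in $(s,\xi)$ and $(u,\xi')$. The wave maps are $\Omega_\pm=(\theta,I\pm\partial_\theta G^\pm)$.

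The intersection of the two manifolds over $z=z_0$ is a graph over $(\theta,I)$, and it is a homoclinic channel. Its scattering map is
\[
S(\theta,I)=(\theta,I+P'(\theta)),\qquad P(\theta)=\sum_{n\in\Z}\eta^{-n}b(L^nz_0)\cos(\mu^n\theta).
\]
Thus $P'=\sum_n c_n\sin(\mu^n\theta)$ with $\sum|c_n|<\infty$. As $n\to+\infty$, $|c_n|$ is comparable to $\mu^{-\gamma n}$, where $\gamma>0$ is defined by $\mu^{-\gamma}=\lambda\mu/\eta$.

We finish with a classical argument for Weierstrass functions (cf.\ \cite{Ha}; such series also appear in \cite[Appendix A]{GLS}). Take a Schwartz function $\psi$ such that $\int\psi(x)e^{i\nu x}dx$ is supported in $\mu^{-1}<\nu<\mu$ and equals $1$ at $\nu=1$. Then $\int\psi=\int x\psi=0$, and
\[
\Bigl|\int\bigl(P'(\theta+\mu^{-n}x)-P'(\theta)\bigr)\psi(x)\,dx\Bigr|=\tfrac12|c_n| .
\]
If $P'$ is differentiable at $\theta$, the left side is $o(\mu^{-n})$ by dominated convergence. This is impossible when $\gamma\le1$, that is, when $\lambda\mu^2\ge\eta$. If $P'$ is $\gamma'$-H\"older at $\theta$, the left side is $O(\mu^{-\gamma'n})$, so $\gamma'\le\gamma$. Finally, $\gamma\to0$ as $\mu\to\eta/\lambda$.
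\end{proof}

\subsection{A symplectic NHIM whose scattering map is not symplectic}

\begin{ex}\label{ex:2}
Let $M=\R\times\T\times\T^2$, with coordinates $(t,\theta,z)$ and the metric
\[
\rho(t)^2(dt^2+d\theta^2+ds^2)+du^2,\qquad \rho(t)=(1+\lambda^{-t})^{1/2}.
\]
Let $\chi\not\equiv0$ be a smooth function supported in $(-\frac14,\frac14)$, with $|\chi'|\le\frac12$. Let $b:\T^2\to[0,1]$ be smooth, with $b(z_0)=1$, and with support disjoint from $0$ and from the points $L^nz_0$, $n\ne0$. Define a smooth function $I(t,z)$ by
\[
t=I+\sum_{n\ge0}\chi(I-n)\,b(L^{-n}z),
\]
and put
\[
\omega=dI\wedge d\theta+ds\wedge du,\qquad
f(t,\theta,z)=\bigl(t+1+\chi(t+1)b(Lz),\ \theta,\ Lz\bigr).
\]
Then $f^*\omega=\omega$, the form $\omega$ is bounded, and $\Lambda=\{z=0\}$ is a symplectic NHIM with smooth foliations. Its rates are
\[
\lambda_+^*=\lambda^{1/2},\qquad\lambda_-^*=\lambda,\qquad\mu_+^*=\lambda^{-1/2},\qquad\mu_-^*=1 .
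\]
So \eqref{P} fails and $\lambda_+^*\mu_+^*\eta^{-1}=1$. The manifold $\Lambda$ has a smooth scattering map that does not preserve $\omega_\Lambda$.
\end{ex}

\begin{proof}
The right side of the equation defining $I$ has derivative at least $\frac12$ in $I$, and it equals $I$ for $I\le-\frac14$. Hence $I$ is well defined and $\chi(I+1)=\chi(t+1)$. Shifting the index in the sum gives $I\circ f=I+1$. Therefore $f$ is a symplectomorphism.

Near a point with $t=t_0$, multiply the coordinates $t,\theta,s$ by $\rho(t_0)\ge1$. This gives charts of a fixed size in which the metric and its derivatives are uniformly bounded. Outside a compact set, $f$ is the product map $(t+1,\theta,Lz)$. Since $1\le\rho(t+1)/\rho(t)\le\lambda^{-1/2}$, all derivatives of $f^{\pm1}$ are bounded in these charts.

The function $I-t$ is supported in the regions $|t-n|<\frac14$, $n\ge0$. There we have
\[
|\partial_tI|\le2,\qquad|\partial_uI|\le C,\qquad|\partial_sI|\le C\lambda^{-n}\le C'\rho^2 .
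\]
The norm of $ds\wedge d\theta$ is $\rho^{-2}$, so $\omega$ is bounded.

Near $\Lambda$, $f$ is the product map. Thus $Df^n$ multiplies lengths in $T\Lambda$, $E^s$ and $E^u$ by
\[
\frac{\rho(t+n)}{\rho(t)},\qquad\lambda^n\,\frac{\rho(t+n)}{\rho(t)},\qquad\lambda^{-n},
\]
respectively. This gives the stated rates, which satisfy \eqref{R}. For small $r$, the map $(t,\theta,\sigma,u)\mapsto(t,\theta,\sigma/\rho(t),u)$, with $|\sigma|,|u|<r$, is a uniform tubular neighborhood of $\Lambda$. In it, the local stable and unstable manifolds are $\{u=0\}$ and $\{\sigma=0\}$, with leaves $(t,\theta)=\text{const}$. Hence our standing assumptions hold, and so do those of \cite{GLS}. On $\Lambda$ we have $I=t$, so $\omega_\Lambda=dt\wedge d\theta$.

Consider the channel $\Gamma=\{|t+1|<1,\ z=L^{-1}z_0\}$. Along the orbit of a point of $\Gamma$, $f$ differs from the product map only at the step from $L^{-1}z_0$ to $z_0$. Therefore
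\[
S(t,\theta)=(t+\chi(t+1),\theta),\qquad S^*\omega_\Lambda=(1+\chi'(t+1))\,\omega_\Lambda .\qedhere
\]
\end{proof}

\begin{rem}
The proof of the pairing rules in \cite{GLS} bounds the growth of vectors from below with constants that depend on the point and on the vector. Such bounds do not control the uniform rates. Theorem 3.3 of \cite{GLS} assumes \eqref{S} and is not affected by Example~\ref{ex:2}.
\end{rem}

\section{Vanishing lemmas}\label{sec:van}

The first lemma is from \cite[Section 6]{GLS}. We include its proof to show that (H4) is not involved.

\begin{lem}\label{lem:van}
If $\lambda_+^*\mu_+^*<\eta$, then $K^s_y\subset(T_y\Ws)^\omega$ for all $y\in\Ws$. In particular $d_s\le d_u$. If moreover $d_s=d_u$, then
\[
K^s_y=(T_y\Ws)^\omega=\ker\omega_{\Ws}(y).
\]
The symmetric statements hold on $\Wu$ if $\lambda_-^*\mu_-^*\eta<1$.
\end{lem}

\begin{proof}
For $v\in K^s_y$ and $v'\in T_y\Ws$, \textbf{(W2)} gives
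\[
|\omega(v,v')|=\eta^{-n}|\omega(Df^nv,Df^nv')|\le C(\lambda_+\mu_+\eta^{-1})^n|v||v'|\longrightarrow0 .
\]
The space $(T_y\Ws)^\omega$ has dimension $d_u$, which gives the rest.
\end{proof}

\begin{lem}\label{lem:one}
At least one of the two inequalities in \eqref{S} always holds. If $\mu_+^*=\eta\mu_-^*$, both hold.
\end{lem}

\begin{proof}
The product of the two left sides is $(\lambda_+^*\mu_-^*)(\lambda_-^*\mu_+^*)$, which is less than $1$ by \eqref{R}. If $\mu_+^*=\eta\mu_-^*$, the two left sides equal these two factors.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:pf1}

Replacing $f$ by $f^{-1}$ exchanges the two inequalities in \eqref{S}. By Lemma~\ref{lem:one} we may therefore assume that the first one holds. Put $\mathcal N=(E^{cs})^\omega$. This is an invariant bundle of rank $d_u$, and $E^s\subset\mathcal N$ by Lemma~\ref{lem:van}.

\subsection{Proof of (A)}
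If $d_s=d_u$, then $\mathcal N=E^s$. A vector in $\ker\omega_\Lambda$ is orthogonal to $T\Lambda$, and also to $E^s$. So it lies in $\mathcal N\cap T\Lambda=0$.

\subsection{Proof of (B)}
Suppose $\omega_\Lambda$ is uniformly non-degenerate. For $v\in T_x\Lambda$, taking suprema over unit vectors $v'\in T_{f^nx}\Lambda$, we get
\[
|Df^nv|\le C\sup|\omega(Df^nv,v')|=C\eta^n\sup|\omega(v,Df^{-n}v')|\le C'(\eta\mu_-)^n|v| .
\]
Hence $\mu_+^*\le\eta\mu_-^*$. The same argument for $f^{-1}$ gives the opposite inequality. So $\mu_+^*=\eta\mu_-^*$, and \eqref{S} follows from Lemma~\ref{lem:one}.

If \eqref{S} holds, Lemma~\ref{lem:van} gives both $d_s\le d_u$ and $d_u\le d_s$.

\subsection{Proof of (C)}
The projections of the splitting are bounded and $\omega$ is uniformly non-degenerate. So the norm of a vector in $\mathcal N$ is controlled by its pairing with $E^u$. The computation in (B), with $v'\in E^u$, gives
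\begin{equation}\label{eq:N}
|Df^nv|\le C(\eta\lambda_-)^n|v|,\qquad v\in\mathcal N,\ n\ge0 .
\end{equation}

(i)$\Rightarrow$(iii). Here $\mathcal N=E^s$. Let $v\in T_x\Lambda$, and let $\delta$ be the norm of $\omega(v,\cdot)$ on $T_x\Lambda$. This functional vanishes on $E^s_x$, so its norm on $E^{cs}_x$ is at most $C\delta$. Extend it from $E^{cs}_x$ to $T_xM$ with the same norm, and write the extension as $\omega(v',\cdot)$. Then $|v'|\le C'\delta$ and $v-v'\in\mathcal N_x=E^s_x$. Projecting to $T_x\Lambda$ gives $|v|\le C''\delta$.

(iii)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(i). Let $\omega_\Lambda$ be non-degenerate at $x$. Then $\mu_+^2\ge\eta$, since otherwise the estimate in Lemma~\ref{lem:van} would give $\omega_\Lambda=0$. Hence, by \eqref{R},
\[
\eta\lambda_-\le\mu_+^2\lambda_-<\mu_+<\lambda_-^{-1}.
\]
A vector with a non-zero $E^u$ component grows at least like $\lambda_-^{-n}$. So \eqref{eq:N} implies $\mathcal N_x\subset E^{cs}_x$. As $E^s_x\subset\mathcal N_x$, we get $\mathcal N_x=E^s_x\oplus(\mathcal N_x\cap T_x\Lambda)$. The second summand lies in $\ker\omega_\Lambda(x)=0$, so $d_u=d_s$.

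(iii)$\Rightarrow$(iv). By the proof of (B), $\mu_+^*=\eta\mu_-^*$, both inequalities in \eqref{S} hold, and $\mathcal N=E^s$. Then \eqref{eq:N} gives $\lambda_+^*\le\eta\lambda_-^*$. The same argument for $f^{-1}$ gives equality.

Finally, (iv)$\Rightarrow$(v) by Lemma~\ref{lem:one}, and (v)$\Rightarrow$(i) by (B).\qed

\section{Proof of Theorem \ref{thm:hol}}\label{sec:pfhol}

By (a), $\omega$ is non-degenerate on every subspace of $TW$ complementary to $K$. So $N_0$ and $N_1$ are symplectic. By invariance of domain, $\pi|_{N_i}$ is a homeomorphism onto an open set. Restricting $E$, we may assume that this set is $X$. Then $N_i=\{\Phi(x,v_i(x))\}$ for continuous sections $v_i$ of $E$. For $t\in[0,1]$ put
\[
v_t=(1-t)v_0+tv_1,\qquad\sigma_t(x)=\Phi(x,v_t(x)).
\]
Fix $U\Subset N_0$, and $X'\Subset X$ containing $\pi(\bar U)$. Fix also a Euclidean norm on $E$ and a compatible smooth structure on $W$. We regard $W$ as a closed smooth submanifold of some $\R^\ell$, and measure its tangent vectors there. The inclusion $W\to M$ is $C^1$ in this structure.

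\subsection{Smoothing functions that are constant on leaves}
The next lemma is in the spirit of the construction of smooth time functions for cone fields \cite{FS,BS}.

\begin{lem}\label{lem:leaf}
Let $g:W\to\R$ be continuous and constant on leaves. Let $\mathcal C\subset W$ be compact and $\eps>0$. There is a smooth function $\tilde g$ with $|\tilde g-g|\le\eps$ and $\|d\tilde g|_K\|\le2\eps$ on $\mathcal C$.
\end{lem}

\begin{proof}
Truncating $g$ without changing it on $\mathcal C$, we may assume $|g|\le A$. For $j\ge1$ consider the continuous norm
\[
\|v\|_j=\eps|v|+j\operatorname{dist}(v,K)
\]
on $TW$, and its length distance $d_j$. Put
\[
g_j(y)=\inf_{y'\in W}\bigl(g(y')+d_j(y',y)\bigr).
\]
Then $g_j\le g$, and $g_j$ is $1$-Lipschitz for $d_j$.

We claim that $g_j\to g$ uniformly on $\mathcal C$. If not, there are $c>0$ and, for infinitely many $j$, paths $\gamma_j:[0,1]\to W$ of constant speed with $\gamma_j(1)\in\mathcal C$ and
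\[
g(\gamma_j(0))+\int_0^1\|\dot\gamma_j\|_j\le g(\gamma_j(1))-c .
\]
Their speeds are at most $2A/\eps$, and $\int\operatorname{dist}(\dot\gamma_j,K)\le2A/j$. A subsequence converges uniformly to a Lipschitz path $\gamma$ in $W$, with $\dot\gamma_j\to\dot\gamma$ weakly in $L^2$. Since $K$ is continuous, $\dot\gamma\in K$ almost everywhere. By (b), $g(\gamma(0))=g(\gamma(1))$. This contradicts the limiting inequality $g(\gamma(0))\le g(\gamma(1))-c$.

Fix $j$ with $|g_j-g|\le\eps/2$ on $\mathcal C$. The function $g_j$ is locally Lipschitz, and $|dg_j(v)|\le\|v\|_j$ at almost every point. Mollify $g_j$ in finitely many charts and patch with a partition of unity. Since $\|\cdot\|_j$ is continuous, a fine enough mollification satisfies $|\tilde g-g_j|\le\eps/2$ and $|d\tilde g(v)|\le\|v\|_j+\eps|v|$ on $\mathcal C$. For $v\in K$, the last bound is $2\eps|v|$.
\end{proof}

\subsection{A differentiable family of transversals}
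The sections $\sigma_t$ are only continuous. We now replace their images by $C^1$ transversals.

\begin{lem}\label{lem:Z}
There is a $C^1$ submanifold with boundary $Z\subset W\times[0,1]$, with slices $Z_t\subset W$, such that:
\begin{itemize}
\item[(i)] $(y,t)\mapsto(\pi(y),t)$ is a homeomorphism from $Z$ onto $X'\times[0,1]$;
\item[(ii)] $t$ is a submersion on $Z$, and $TZ_t\oplus K=TW$ along each slice;
\item[(iii)] for $i=0,1$ and $t$ near $i$, $Z_t=N_i\cap\pi^{-1}(X')$.
\end{itemize}
\end{lem}

\begin{proof}
Choose a smooth subbundle $K'\subset TW$ so close to $K$ that the orthogonal projection $\Pi_y:\R^\ell\to K'_y$ restricts to an isomorphism on $K_y$. For $\eps,\delta\in(0,1)$, to be chosen, set
\[
D_t(x)=\{\Phi(x,v_t(x)+w):|w|\le\delta\},\qquad\mathcal T_t=\bigcup_{x\in\bar X'}D_t(x).
\]
All the $\mathcal T_t$ lie in one compact set that does not depend on $\delta$. Call a $C^1$ map $R$, from a neighborhood of $\mathcal T_t$ to $\R^\ell$, \emph{$t$-admissible} if
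\[
\|DR|_K\|<\eps\ \text{ on }\mathcal T_t,\qquad|R(\sigma_t(x))-\sigma_t(x)|<\eps\delta\ \text{ for }x\in\bar X'.
\]
This condition is convex in $R$ and open in $t$.

\emph{Step 1: admissible maps define transversals.} We claim that, for small $\eps$ and all small $\delta$, and for any $t$-admissible $R$, the equation
\begin{equation}\label{eq:zero}
\Pi_y\bigl(y-R(y)\bigr)=0
\end{equation}
has exactly one solution in each $D_t(x)$. Moreover, this solution is interior, and the derivative of the left side there maps $K_y$ isomorphically onto $K'_y$.

Write $y(w)=\Phi(x,v_t(x)+w)$ and $y_0=y(0)$. For small $\delta$, $\Pi_{y_0}$ is injective on $K'_{y(w)}$. So \eqref{eq:zero} is equivalent to
\[
G(w):=\Pi_{y_0}\Pi_{y(w)}\bigl(y(w)-R(y(w))\bigr)=0 .
\]
Admissibility gives $|G(0)|<\eps\delta$ and $|y(w)-R(y(w))|=O(\delta)$. Since $\Pi$ is smooth and $\partial_v\Phi$ is continuous,
\[
DG(w)=A+O(\eps)+o(1)\quad\text{as }\delta\to0,\qquad A=\Pi_{y_0}Dy(0):E_x\to K'_{y_0}.
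\]
These bounds are uniform in $x,t,R$, and $\|A^{-1}\|$ is uniformly bounded. So, for small $\eps$ and $\delta$, the map $w\mapsto w-A^{-1}G(w)$ has derivative of norm at most $\frac14$ on $\{|w|\le\delta\}$, and it moves $0$ by at most $\delta/4$. The claim follows from the contraction principle. We now fix $\eps$.

\emph{Step 2: admissible maps exist.} For $i=0,1$, take a $C^1$ tubular neighborhood of $N_i$ in $W$, near $\sigma_i(\bar X')$, whose fibres are tangent along $N_i$ to a smooth distribution very close to $K$. Its retraction $q_i$ onto $N_i$ satisfies $\|Dq_i|_K\|<\eps/2$ on $\sigma_i(\bar X')$. Fix $\delta$ so small that Step 1 applies and that $q_i$ is $i$-admissible for $i=0,1$. For any other $t$, Lemma~\ref{lem:leaf}, applied to the coordinates of $\sigma_t\circ\pi$, provides a $t$-admissible map.

\emph{Step 3: patching.} By openness, convexity and a partition of unity in $t$, there are $t$-admissible maps $R_t(y)$, of class $C^1$ in $(y,t)$, with $R_t=q_i$ for $t$ near $i$. Let $Z$ be the set of $(y,t)$ such that $y\in D_t(x)$ for some $x\in X'$ and $y$ solves \eqref{eq:zero} with $R=R_t$.

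By Step 1 and the implicit function theorem, $Z$ is a $C^1$ submanifold and (ii) holds. The map in (i) is a proper continuous bijection, hence a homeomorphism. For $t$ near $i$, the point $\sigma_i(x)$ lies in $D_t(x)$ and is fixed by $q_i$. So it is the unique solution, which proves (iii).
\end{proof}

\subsection{Moser's method and convergence}
Let $F:Z\to M$ be the $C^1$ map $F(y,t)=y$, and put $\Theta=F^*\omega$.

By (ii), at each point of $Z$ there is a unique tangent vector of the form $Y=(v,1)$ with $v\in K$. It depends continuously on the point. By (a) it lies in $\ker\Theta$. Since $\Theta$ is non-degenerate on the slices, $Y$ spans $\ker\Theta$.

Integral curves of $Y$ exist locally by Peano's theorem, and $\pi$ is constant on them by (b). By (i), they are therefore unique: they are the arcs $Z\cap\{\pi=x\}$. The arc that starts at $(y,0)$ ends at $(h(y),1)$.

Now let $(a_k)$ and $(a'_k)$ be smoothings of $N_0$ and $N_1$. By (iii), $Z$ is a product near its boundary, so the smoothings give it a smooth structure there. By the relative form of Whitney's theorem \cite[Chapter 2]{Hi}, this extends to a compatible smooth structure on $Z$. Choose a smooth function $\tau$ on $Z$, equal to $t$ near $\partial Z$, and so close to $t$ in $C^1$ that $d\tau(Y)>0$. Rescale $Y$ so that $d\tau(Y)=1$.

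Fix a compact neighborhood $Z'\subset Z$ of the union of the arcs that start in $\bar U$. For large $k$ there are smooth maps $F_k$, from a neighborhood of $Z'$ to $M$, such that
\[
F_k\to F\ \text{in }C^1,\qquad F_k=a_k\ \text{on }Z_0,\qquad F_k=a'_k\ \text{on }Z_1 .
\]
To obtain them, use the maps $(y,t)\mapsto a_k(y)$ and $(y,t)\mapsto a_k'(y)$ near the two ends, and any smooth approximations of $F$ elsewhere. Join these with a fixed cutoff in a Euclidean embedding of $M$, and retract to $M$.

The forms $\Theta_k=F_k^*\omega$ are smooth and closed, and they converge to $\Theta$ uniformly on $Z'$. So, for large $k$, $\ker\Theta_k$ is spanned by a smooth field $Y_k$ with $d\tau(Y_k)=1$, and $Y_k\to Y$ uniformly on $Z'$.

By the Arzel\`a--Ascoli theorem, any sequence of integral curves of the fields $Y_k$ in $Z'$ has a subsequence converging to an integral curve of $Y$. The latter is determined by its initial point. It follows that, for large $k$, the curves $\tau\mapsto\varphi_k^\tau(y)$ of $Y_k$ that start at $(y,0)$, $y\in\bar U$, stay in $Z'$ up to $\tau=1$. It also follows that they converge to the curves of $Y$, together with their velocities, uniformly in $y$. Thus $h_k=\varphi_k^1:U\to N_1$ are smooth embeddings, and $h_k\to h$ uniformly.

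Since $d\Theta_k=0$ and $\iota_{Y_k}\Theta_k=0$, Cartan's formula shows that $(\varphi_k^\tau)^*\Theta_k$ does not depend on $\tau$. Comparing $\tau=0$ with $\tau=1$ gives
\[
(a'_k\circ h_k)^*\omega=a_k^*\omega .
\]
If $\omega=d\alpha$, the same formula gives
\[
(a'_k\circ h_k)^*\alpha-a_k^*\alpha=dP_k,\qquad P_k(y)=\int_0^1(F_k^*\alpha)(Y_k)(\varphi_k^\tau(y))\,d\tau .
\]
The functions $P_k$ converge uniformly to the integral of $\alpha$ along a $C^1$ path from $y$ to $h(y)$ in the leaf. Leaves are isotropic and contractible, so by Stokes' theorem this integral does not depend on the path.\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:pf2}

\subsection{Proof of (A) and (B)}
We check the hypotheses of Theorem~\ref{thm:hol} for $\Ws$. The map $\Phi$ is given by \textbf{(W1)}. By Theorem~\ref{thm:1}(B) we have $d_s=d_u$, so (a) follows from Lemma~\ref{lem:van}. If a Lipschitz curve is tangent to $K^s$ almost everywhere, its image under $f^n$ has length $O(\lambda_+^n)$ by \textbf{(W2)}. By \textbf{(W2)} again, the curve lies in one leaf. This is (b).

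The map $f^{-n_0}$ carries $\Phi$, (a) and (b) to $W^s$. The same reasoning applies to $W^u$. Theorem~\ref{thm:hol} now applies to the pair $\Gamma,H_+$ in $W^s$ and to the pair $\Gamma,H_-$ in $W^u$, in either order. Hence $\Gamma$ is symplectic, and $\Omega_\pm^\Gamma$ and their inverses are symplectic homeomorphisms. The manifold $\Lambda$ is symplectic by Theorem~\ref{thm:1}(A).

If $\omega=d\alpha$, then $\Omega_+^\Gamma$ has primitive $P^+$, and $(\Omega_-^\Gamma)^{-1}$ has primitive $-P^-\circ(\Omega_-^\Gamma)^{-1}$. The statements about $S$ and $S^{-1}$ follow by composition.

\subsection{Proof of (C)}
We need a variant of the Darboux theorem for H\"older forms \cite{CDK}. The idea of applying Moser's method across all scales of mollification goes back to \cite{RY}. We may assume $\beta<1$.

\begin{lem}\label{lem:holder}
Let $\Lambda$ be symplectic and locally $C^{1,\beta}$, and let $\Lambda'\Subset\Lambda''\Subset\Lambda$. There are a compatible smooth structure on $\Lambda''$, smooth maps $a_\eps:\Lambda''\to M$, and $C^1$ embeddings $m_\eps:\Lambda'\to\Lambda''$, for $0<\eps\le\eps_0$, with the following properties.
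\begin{itemize}
\item As $\eps\to0$, both $a_\eps$ and $m_\eps$ converge in $C^1$ to the inclusions.
\item $(a_\eps\circ m_\eps)^*\omega=\omega_\Lambda$, and the maps $m_{\eps'}\circ m_\eps^{-1}$ are smooth.
\item If $\omega=d\alpha$, then $(a_\eps\circ m_\eps)^*\alpha-\alpha_\Lambda=dQ_\eps$, with $Q_\eps\to0$ uniformly.
\end{itemize}
\end{lem}

\begin{proof}
Projection onto a $C^1$-close smooth submanifold gives a neighborhood of $\bar\Lambda''$ a smooth structure in which the inclusion $a$ is $C^{1,\beta}$. Embed $M$ in a Euclidean space. Near $\bar\Lambda''$, write $a$ as a finite sum of maps that are compactly supported in charts. Convolve each with an even mollifier at scale $\eps$, add the results, and retract to $M$. The resulting maps $a_\eps$ satisfy the standard estimates
\[
\|a_\eps-a\|_{C^1}+|\partial_\eps a_\eps|\le C\eps^\beta,\qquad|D^2a_\eps|+|D\partial_\eps a_\eps|\le C\eps^{\beta-1}.
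\]
(The bound on $\partial_\eps a_\eps$ uses the vanishing first moment of the mollifier.)

For small $\eps$, define a smooth vector field $\xi_\eps$ on $\Lambda''$ by
\[
\omega(\partial_\eps a_\eps+Da_\eps\,\xi_\eps,\ Da_\eps\,v)=0\qquad\text{for all }v\in T\Lambda''.
\]
The forms $a_\eps^*\omega$ are uniformly non-degenerate on $\Lambda''$, so
\[
|\xi_\eps|\le C\eps^\beta,\qquad|D\xi_\eps|\le C\eps^{\beta-1}.
\]
Let $m_{r,\eps}$ be the flow of this field from time $r>0$ to time $\eps$. The field $\partial_\eps+\xi_\eps$ spans the kernel of the pullback of $\omega$ by $(x,\eps)\mapsto a_\eps(x)$. As in Section~\ref{sec:pfhol}, we get
\[
(a_\eps\circ m_{r,\eps})^*\omega=a_r^*\omega,\qquad(a_\eps\circ m_{r,\eps})^*\alpha-a_r^*\alpha=dQ_{r,\eps}.
\]
Here $Q_{r,\eps}$ is the integral of $\alpha$ along a path of length $O(\eps^{1+\beta})$.

The bound on $D\xi_\eps$ is integrable at $\eps=0$. By Gronwall's inequality, and by dominated convergence in the variational equation, $m_{r,\eps}$ converges in $C^1$ as $r\to0$ to an embedding $m_\eps$. This embedding is $O(\eps^\beta)$-close to the inclusion in $C^1$. The two identities pass to the limit, and $m_{\eps'}=m_{\eps,\eps'}\circ m_\eps$.
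\end{proof}

Take $\eps_k\to0$, and write $a_k,m_k,Q_k$ for the corresponding objects. Then $(a_k)$ is a smoothing of $\Lambda''$. Apply (A) and (B) to the part of $\Gamma$ whose two projections lie in $\Lambda''$, using this smoothing on both sides. On a neighborhood of $\bar U$ we obtain smooth embeddings $S_k\to S$ that preserve $a_k^*\omega$. In the exact case they have primitives $P_k\to P^S$.

For large $k$, the maps
\[
\tilde S_k=m_k^{-1}\circ S_k\circ m_k
\]
are defined on $U$. They preserve $\omega_\Lambda$ and converge uniformly to $S$. In the exact case,
\[
\tilde S_k^*\alpha_\Lambda-\alpha_\Lambda=d\bigl(P_k\circ m_k+Q_k-Q_k\circ\tilde S_k\bigr),
\]
and the function in parentheses converges uniformly to $P^S$.

Finally, give $\Lambda'$ the smooth structure pulled back by $m_{\eps_0}$. In this structure all the $m_k$ are smooth. Hence so are $\omega_\Lambda$ and the maps $\tilde S_k$.\qed

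\subsection{Proof of Corollary \ref{cor}}
Fix a smoothing $(a_k)$ of $\Lambda$. Put $\nu_k=|(a_k^*\omega)^{d_c/2}|$ and $\nu=|\omega_\Lambda^{d_c/2}|$. Let $\phi\ge0$ be continuous with compact support in $H_+$, and take $U\Subset H_-$ containing $S^{-1}(\operatorname{supp}\phi)$. The embeddings $S_k$ given by (A) satisfy
\[
\int_U\phi\circ S_k\,d\nu_k\le\int\phi\,d\nu_k .
\]
In the limit, $\int\phi\circ S\,d\nu\le\int\phi\,d\nu$. The same inequality for $S^{-1}$ gives equality.

For the second statement we use the Gromov--Eliashberg theorem in the following form \cite[Section 2.2]{HZ}. If smooth symplectic embeddings of a ball converge locally uniformly to a map that is differentiable at a point, then its derivative at that point is symplectic. It suffices to apply this to the maps $\tilde S_k$ of (C), in Darboux charts.\qed

\end{document}
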